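# A Study of the Instability and the Lifetime of Propagating Solutions of the N-AL Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kundu's nonintegrable Ablowitz–Ladik (N-AL) equation with couplings of odd range has exact solitary waves of every width at the carrier wave numbers $k=\pm\pi/2$. The dynamics near these waves is determined rigorously, with no smallness assumption on the couplings or the amplitude. The waves are linearly stable up to four neutral modes, yet every one of them is shown to be orbitally unstable. Apart from isolated widths, which are absent for nearest-neighbor coupling, a wave survives every $\ell^2$ perturbation of size $\varepsilon$ for a time of order $\varepsilon^{-4}$, and this order is attained. The law of decay is found in closed form, and there are no other localized travelling waves nearby. For nearest-neighbor coupling, arbitrarily small perturbations can disperse a wave until its amplitude is below any prescribed level.

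## I. Introduction

A localized wave moving along a lattice is generally in resonance with phonons and loses energy to them. The solitons of the integrable Ablowitz–Ladik (A-L) equation [1] are the classical exception. Kundu [2] introduced a class of Hamiltonian lattices with nonlinear hopping, the N-AL equation, and showed that the A-L soliton still solves it exactly for special values of $k$. His first-order perturbation theory keeps the width constant for every $k$. His simulations show radiation away from the special values, and he left open whether a radiating wave is finally trapped or spreads out.

Waves that escape radiation only for special parameters are called embedded solitons. Formal and numerical studies find them to be semi-stable in some models [3,4] and stable in others [5,6]. For Schrödinger lattices, Pelinovsky, Melvin and Champneys [7] studied the persistence of one-parameter families under spectral assumptions checked numerically. Oxtoby and Barashenkov [8] derived radiative deceleration formally. The rigorous results for related lattices concern small amplitudes on finite time intervals [9] or the continuum limit [10], and do not follow a wave through a finite loss of mass. Wright [11] proved radiative decay in a simplified model. To our knowledge, the stability of Kundu's waves has not been decided.

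Here we decide it, and extend the description of a single exact orbit to a full $\ell^2$ neighborhood. The mechanism differs from ordinary semi-stability. A detuning $\kappa=k-\pi/2$ produces a wake only at order $\kappa^2$, and the wave decays for both signs of $\kappa$.

Several of our tools are borrowed. Exponentially weighted norms come from Pego and Weinstein [12] and Friesecke and Pego [13]. Conjugating the linearized flow to the free flow follows Mizumachi and Pego [14]. The splitting and the monotonicity argument in Lemma 3 follow Mizumachi [15]. Damping by a resonant flux is the idea of Soffer and Weinstein [16], and profiles with a truncated shelf are used by Martel, Merle and Raphaël [17].

The paper is organized as follows. Section II states the results, and Section III treats the linearized equation. Section IV constructs the radiating wave and computes its wake. Sections V and VI prove the two theorems. A summary follows, and some integrals are evaluated in the Appendix.

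## II. The N-AL equation and its propagating solutions

### A. The equation

The N-AL equation, Eq. (2.5) of Ref. [2], is
$$i\dot\Psi_n-2\Psi_n+(1+|\Psi_n|^2)\Big[\Psi_{n+1}+\Psi_{n-1}+2\sum_{j=1}^l g_j\sum_\pm \mathrm{Re}(\bar\Psi_n\Psi_{n\pm j})\Psi_{n\pm j}\Big]=0. \tag{2.1}$$
We assume that the real couplings $g_j$ vanish for even $j$ and are not all zero. This is the case in which Ref. [2] finds waves with $k=\pm\pi/2$. By reflection it suffices to take $k=\pi/2$.

We write $f_{\pm j}$ for a sequence or function shifted by $\pm j$, and put $f_\pm=f_{\pm1}$ and $\Delta f=f_+-f_-$. The substitution $\Psi_n=i^ne^{-2it}u_n$ gives
$$\dot u=F(u):=-(1+|u|^2)\Big[\Delta u-2\sum_j g_j\sum_\pm \mathrm{Im}(\bar u\,u_{\pm j})\,u_{\pm j}\Big]. \tag{2.2}$$
The mass and the energy are
$$\mathcal N=\sum_n\ln(1+|u_n|^2),\qquad H=\sum_n h_n,\qquad h=2\,\mathrm{Im}(\bar uu_+)-2\sum_jg_j(\mathrm{Im}\,\bar uu_{+j})^2 .$$
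With gradients taken in $\langle f,\tilde f\rangle=\mathrm{Re}\sum\bar f_n\tilde f_n$, we have $F=-\frac i2(1+|u|^2)\nabla H$. Both $H$ and $\mathcal N$ are conserved, so solutions in $\ell^2$ are global. A finite-range polynomial density whose sum always vanishes is a difference. Hence
$$\partial_t\ln(1+|u|^2)=J_--J,\qquad \partial_th=G_--G, \tag{2.3}$$
where $J=2\,\mathrm{Re}(\bar uu_+)+\cdots$ and $G=2\,\mathrm{Im}(\bar uu_{+2})+\cdots$. The dots denote finite-range polynomials with terms of degree at least four.

Put $S_j=\sinh j\mu$, $C_j=\cosh j\mu$, $S=S_1$, $C=C_1$, and
$$Q(z)=Q_\mu(z)=S\,\mathrm{sech}\,\mu z,\qquad c=2S/\mu>2 .$$
The addition formulas give
$$(1+Q^2)Q_+Q_-=Q^2,\quad (1+Q^2)(Q_++Q_-)=2CQ,\quad (1+Q^2)\Delta Q=cQ'. \tag{2.4}$$
For real $u$ the couplings drop out of Eq. (2.2). The last identity then gives Kundu's wave $u_n=Q(n-ct)$. Its orbit is $\mathcal O_\mu=\{e^{i\theta}Q_\mu(\cdot-x):\theta,x\in\mathbb R\}$. By telescoping, for every shift $x$,
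$$\mathcal N(Q)=2\mu,\qquad \sum_n QQ_{+j}=2jS^2/S_j . \tag{2.5}$$
The corresponding integrals over $z$ have the same values.

### B. The results

The rate of decay is $\Gamma(\mu)=(S-\mu)|A|^2/\mu$, where
$$A=\frac{2\pi S^3}{S-\mu}\Big(\sum_jg_jb_j\Big)\Big[i-\frac{2S^2}{S-\mu}\sum_jg_j\Big(1-\frac{j\mu}{S_j}\Big)\Big], \tag{2.6}$$
$$b_j=\frac{j^2(2C_j-3C-1)}{2(1+C_j)^2}+\frac{j}{S-\mu}\Big[\frac{(C-1)(S_j-j\mu C_j)}{S_j^2}+\frac{\mu SS_j}{(1+C_j)^2}\Big].$$
In particular $b_1=1/(2+2C)$, and for $l=1$
$$\Gamma(\mu)=\frac{\pi^2g_1^2\,(1+4g_1^2S^2)\,S^2(C-1)^2}{\mu(S-\mu)}>0\qquad\text{for all }\mu>0. \tag{2.7}$$
As $\mu\to\infty$, we have $b_1\sim e^{-\mu}$ and $b_j\sim-2j(j-1)\mu e^{-j\mu}$ for $j\ge3$. So for every $l$ the analytic function $\Gamma\ge0$ is not identically zero, and its zeros are isolated.

For a wave centered at $x$ we use the norm $\|f\|_{\rm loc}=\|e^{-a|n-x|}f_n\|_{\ell^2}$, with $a>0$ fixed in Section III. Implicit constants never depend on $\varepsilon$ or $t$.

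**Theorem 1.** *Let $\Gamma(\mu_0)>0$. There are $\delta_0,\varepsilon_0>0$ with the following property. Let $u$ solve Eq. (2.2) with $\|u(0)-Q_{\mu_0}\|_2\le\varepsilon\le\varepsilon_0$, and put*
$$\nu=\frac{\sinh\mu_0-\mu_0}{4\sinh\mu_0}\,H(u(0)).$$
*Then there are $T\in(0,\infty]$ and $C^1$ functions $\theta,x,\mu$ on $[0,T)$, with $|\mu-\mu_0|<\delta_0$, such that:*

*(1) For $t<T$ we have $\|u-e^{i\theta}Q_\mu(\cdot-x)\|_{\rm loc}\lesssim\varepsilon$, and*
$$\int_{\mu(t)}^{\mu_0}\frac{(\sinh m-m)^4}{\Gamma(m)}\,dm=\big(\nu+O(\varepsilon^2)\big)^4\,t+O(\varepsilon). \tag{2.8}$$

*(2) For all $t\ge0$, $\ \mathrm{dist}_{\ell^2}(u(t),\mathcal O_{\mu_0})\lesssim\varepsilon+\varepsilon^2\sqrt t$.*

*(3) If $T<\infty$, then $\mu(T^-)=\mu_0-\delta_0$ and $\mathrm{dist}_{\ell^2}(u(T),\mathcal O_{\mu_0})\gtrsim1$. This happens, with $T\asymp\nu^{-4}$, whenever $|\nu|/\varepsilon^2$ exceeds a fixed constant.*

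*(4) If $T=\infty$, then $\mu(t)$ converges and $\|u-e^{i\theta}Q_\mu(\cdot-x)\|_{\rm loc}\to0$.*

For example, take the A-L profile with $k=\pi/2+\kappa_0$, that is, $u_n(0)=Q_{\mu_0}(n)e^{i\kappa_0n}$. Here $\varepsilon\asymp|\kappa_0|$ and $\nu=(\sinh\mu_0-\mu_0)\kappa_0+O(\kappa_0^2)$. It escapes at a time of order $\varepsilon^{-4}$, so the time scale in (2) is sharp.

**Theorem 2.** *Let $\Gamma>0$ on $[\mu_1,\mu_0]\subset(0,\infty)$, and let $\delta_1>0$. For every sufficiently small $\varepsilon>0$ there are a solution with $\|u(0)-Q_{\mu_0}\|_2<\delta_1$ and functions $\theta,x$ such that*
$$\|u(t)-e^{i\theta(t)}Q_{\mu(t)}(\cdot-x(t))\|_\infty\lesssim\varepsilon$$
*as long as $\mu(t)\ge\mu_1$. Here $\mu(t)$ is defined by*
$$\int_{\mu(t)}^{\mu_0}\frac{(\sinh m-m)^4}{\Gamma(m)}\,dm=(\sinh\mu_0-\mu_0)^4\varepsilon^4t .$$

**Corollary.** *(a) For every $\mu_0>0$ the orbit $\mathcal O_{\mu_0}$ is unstable in $\ell^2$.*

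*(b) If $l=1$, then for all $\mu_0,\delta_1>0$ some solution with $\|u(0)-Q_{\mu_0}\|_2<\delta_1$ has $\|u(t)\|_\infty<\delta_1$ at a later time.*

*(c) Let $\Gamma(\mu_0)>0$. If a solution stays sufficiently close to $\mathcal O_{\mu_0}$ in $\ell^2$, and is periodic in time up to a lattice shift and a phase, then it is one of Kundu's waves.*

*Proof.* For (a), choose $\mu_1<\mu_0$ with $\Gamma>0$ on $[\mu_1,\mu_0)$, and apply Theorem 2 on $[\mu_1,\mu_0']$ with $\mu_0'\uparrow\mu_0$. The orbits $\mathcal O_{\mu_1}$ and $\mathcal O_{\mu_0}$ are a positive distance apart in $\ell^\infty$. For (b), take $\mu_1$ small, as Eq. (2.7) allows.

In (c), part (3) of Theorem 1 forces $T=\infty$. Apply part (4) at multiples of the period. Then $u(0)$ is approximated in the local norm by waves $e^{i\theta_k}Q_{\mu_k}(\cdot-x_k)$, with errors tending to zero. The $x_k$ are bounded because $u(0)\in\ell^2$, and a subsequence gives the claim. ∎

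## III. The linearized dynamics of Eq. (2.2)

Let $\mu$ range over a compact interval $I\subset(0,\infty)$, and put $a=\frac13\min I$. We write $z=n-x$ and $\|f\|_a=\|e^{az}f\|_2$, and call the resulting space $\ell^2_a$. A smooth function of $(z,\mu)$ is *localized* if it and all its derivatives are $O(e^{-\alpha|z|})$ for every $\alpha<\min I$.

### A. The neutral modes

Let $\mathcal A=DF(Q)$ and $\mathcal L=c\partial_z+\mathcal A$. For real $v,w$, Eq. (2.4) gives
$$\mathcal L(v+iw)=(1+Q^2)(L_1v+\mathcal Bw)+iL_2w, \tag{3.1}$$
where
$$L_1v=c\Big(\frac v{1+Q^2}\Big)'-\Delta v,\qquad L_2w=cw'-(1+Q^2)\Delta w,$$
$$\mathcal Bw=2\sum_jg_j\sum_\pm Q_{\pm j}(Qw_{\pm j}-Q_{\pm j}w).$$
The system is triangular, which is why the couplings need not be small. The operator $\mathcal B$ is symmetric, preserves parity, and annihilates $Q$. If one of $v,w$ is localized and the other grows at most polynomially, then
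$$\int wL_1v\,dz=-\int\frac{v\,L_2w}{1+Q^2}\,dz. \tag{3.2}$$

We need a real, even, localized solution $U$ of
$$L_1U=-\mathcal B(zQ)=-2\sum_jjg_j\,Q(Q_{+j}^2-Q_{-j}^2). \tag{3.3}$$
For $l=1$ it is $U=2g_1CQ$. If all couplings vanish, which we allow in this section, it is $U=0$. The general $U$ is constructed at the end of the section from that last case.

The functions $\xi_1=iQ$, $\xi_2=-Q'$, $\xi_3=\partial_\mu Q$ and $\xi_4=U+izQ$ satisfy
$$\mathcal L\xi_1=\mathcal L\xi_2=0,\qquad\mathcal L\xi_3=(\partial_\mu c)\,\xi_2,\qquad\mathcal L\xi_4=(c-2C)\,\xi_1 . \tag{3.4}$$
The linearized flow is $\dot f=\mathcal Af$, $\dot x=c$. It preserves the span of the $\xi_i$. Since $\mathcal B$ is symmetric, it also preserves the form
$$\omega(f,\tilde f)=\sum_n\frac{\mathrm{Im}(\bar f\tilde f)}{1+Q^2}.$$

We have $d\mathcal N(Q)=-2\omega(\xi_1,\cdot)$ and $dH(Q)=2c\,\omega(\xi_2,\cdot)$. By Eq. (2.5), the values of these functionals on $\xi_1,\dots,\xi_4$ are
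$$d\mathcal N(Q):\ (0,0,2,\gamma(\mu)),\qquad dH(Q):\ (0,0,0,4S). \tag{3.5}$$
Here $\gamma$ is independent of $x$ because $\omega$ is conserved. It follows that the antisymmetric matrix $\omega(\xi_i,\xi_j)$ is invertible. Let $P$ be the projection that annihilates the $\xi_i$ and maps onto their $\omega$-orthogonal complement. It is bounded on $\ell^2_a$ and commutes with the linearized flow.

### B. The decay of the remaining modes

**Lemma 1.** *There is $\beta>0$ such that every solution of the linearized flow satisfies $\|Pf(t)\|_a\lesssim e^{-\beta t}\|Pf(0)\|_a$, uniformly in $\mu\in I$ and $x(0)$.*

*Proof.* The imaginary part of $f$ solves
$$\dot w+(1+Q^2)\Delta w=0. \tag{3.6}$$
Define
$$Wy=\frac Q{Q_-}\,y_+-2y+\frac Q{Q_+}\,y_- .$$
Since $Q/Q_\mp=C\mp S\tanh\mu z$, we find $\dot W=2Q^2\Delta$ and
$$\Delta Wy=\frac{Q_+}Q(\Delta y)_+-2\Delta y+\frac{Q_-}Q(\Delta y)_- .$$
The first identity in Eq. (2.4) turns this into $(1+Q^2)\Delta W=(W-2Q^2)\Delta$. So $W$ maps solutions of $\dot y+\Delta y=0$ to solutions of Eq. (3.6). For this free equation, $\|y\|_a$ decays at least at the rate $ca-2\sinh a>0$.

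Next we find the range of $W$ on real sequences. The solutions of $Wy=0$ are spanned by $\sinh\mu z$ and $z\sinh\mu z-\coth\mu\cosh\mu z$. Hence $W$ is injective on $\ell^2_a$. Its limiting symbols at $z\to\pm\infty$ are $e^{\mp\mu}(\lambda-e^{\pm\mu})^2/\lambda$, with winding numbers $\mp1$ on the circle $|\lambda|=e^{-a}$.

A Toeplitz operator with a continuous nonvanishing symbol is Fredholm, and its index is minus the winding number [18]. Up to a compact operator, $W$ is the direct sum of two such operators on oppositely oriented half-lines. Its index therefore has modulus two. Being injective, $W$ has closed range of codimension two. It is bounded below, uniformly in $(\mu,x\bmod1)$ by compactness.

Along the flow, $\omega(\xi_2,f)$ and $\omega(\xi_3+t(\partial_\mu c)\xi_2,f)$ are constant and depend only on $w$. They must vanish if $w$ decays exponentially. Counting dimensions, we obtain
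$$\mathrm{Ran}\,W=\{w:\ \omega(\xi_2,iw)=\omega(\xi_3,iw)=0\}.$$
Thus solutions of Eq. (3.6) decay exponentially on this space. By Eqs. (3.4) and (3.5), $\mathrm{span}\{Q,zQ\}$ is an invariant complement.

Now let $f=Pf=v+iw$, so that $w$ decays exponentially. Since $\Delta$ is invertible on $\ell^2_a$, we may write $v=(1+Q^2)\Delta\sigma$. Then
$$\dot\sigma+(1+Q^2)\Delta\sigma=\Delta^{-1}\mathcal Bw .$$
By Duhamel's formula, $\sigma$ decays exponentially modulo $\mathrm{span}\{Q,zQ\}$. Also $(1+Q^2)\Delta Q=-c\xi_2$ and $(1+Q^2)\Delta(zQ)=2S\xi_3$. Hence $f$ decays exponentially modulo the $\xi_i$, and applying $P$ finishes the proof. ∎

### C. The stationary problem

Let $\chi_-$ be smooth, equal to $1$ for $z\le-1$ and to $0$ for $z\ge0$. Let $\mathcal C$ be the class of functions $\chi_-p+(\text{localized})$, where $p$ is a polynomial in $z$ with coefficients smooth in $\mu$. We call $p$ the *tail*. The class is closed under products, conjugation, shifts and derivatives.

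**Lemma 2.** *For $f_0\in\mathcal C$ there are $f\in\mathcal C$ and smooth real functions $e_i(\mu)$ with $\mathcal Lf=f_0+\sum e_i\xi_i$. The tails satisfy $(c\partial_z-\Delta)p=p_0$. For each $\mu$, the kernel of $\mathcal L$ in $\mathcal C$ is spanned by $\xi_1,\xi_2$.*

*Proof.* Let $L^2_a$ and $H^1_a$ be the spaces on the line with weight $e^{az}$. A function on the line is a family of sequences indexed by $x\bmod 1$. So $P$ acts on $L^2_a$, and $e^{t\mathcal L}$ is the linearized flow in the moving frame. By Lemma 1, $\mathcal L$ is invertible on the range of $P$.

The kernel of $P$ consists of the sums $\sum\alpha_i(z)\xi_i$ with real $1$-periodic $\alpha_i$. There $\mathcal L$ acts as $c\partial_z$ plus the nilpotent matrix of Eq. (3.4), which is invertible on coefficients of mean zero. Therefore
$$(f,e)\mapsto\Big(\mathcal Lf-\sum e_i\xi_i,\ \text{the means of the }\alpha_i(f)\Big)$$
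is an isomorphism from $H^1_a\times\mathbb R^4$ to $L^2_a\times\mathbb R^4$. It is smooth in $\mu$, so its inverse is too, and the equation gives all $z$-derivatives of $f$. The statement about the kernel follows from $\partial_\mu c\ne0$ and $c\ne2C$.

It remains to show that $f\in\mathcal C$. The coefficients of $\mathcal A+\Delta$ are $O(Q^2)$, so $f_1=(c\partial_z-\Delta)f$ lies in $\mathcal C$ and has tail $p_0$. Since $c\ne2$, there is a polynomial $p$ with $(c\partial_z-\Delta)p=p_0$. For the same reason its constant term can be chosen so that the localized function $f_1-(c\partial_z-\Delta)(\chi_-p)$ has integral zero.

The symbol $c\lambda-2\sinh\lambda$ has only the simple zero $\lambda=0$ in the strip $|\mathrm{Re}\,\lambda|<\mu$. Indeed, its real part has modulus at least $c|\mathrm{Re}\,\lambda|-2\sinh|\mathrm{Re}\,\lambda|$, and $c>2$ settles the imaginary axis. Dividing the two-sided Laplace transform by this symbol gives a localized solution. It equals $f-\chi_-p$, because $c\partial_z-\Delta$ is injective on $H^1_a$. ∎

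If $v\in\mathcal C$ has a constant tail, then
$$\int L_1v\,dz=-(c-2)\,v(-\infty). \tag{3.7}$$

We can now construct $U$. Lemma 2 for zero couplings gives a real $U\in\mathcal C$ with constant tail and
$$(1+Q^2)\big(L_1U+\mathcal B(zQ)\big)=e_2\xi_2+e_3\xi_3 .$$
Integration against $Q/(1+Q^2)$ and Eq. (3.2) give $e_3=0$. Adding a multiple of $\xi_3$ to $U$ removes $e_2$. Since $\mathcal B(zQ)$ is odd, Eq. (3.7) shows that the tail vanishes. The even part of $U$ then solves Eq. (3.3).

## IV. The perturbative soliton dynamics to all orders

### A. The expansion

We look for $u_n=e^{i\theta}\Phi(n-x;\mu,\kappa)$ with $(\dot\theta,\dot x,\dot\mu,\dot\kappa)=(\Omega,V,M,K)$. This requires
$$i\Omega\Phi-V\partial_z\Phi+M\partial_\mu\Phi+K\partial_\kappa\Phi=F(\Phi). \tag{4.1}$$
We solve it in formal power series,
$$\Phi=Q+\kappa\xi_4+\sum_{j\ge2}\kappa^j\Phi_j,$$
$$(\Omega,V,M,K)=\big((c-2C)\kappa,\ c,\ 0,\ 0\big)+\sum_{j\ge2}\kappa^j(\Omega_j,V_j,M_j,K_j).$$
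Orders zero and one hold by Eqs. (2.4) and (3.4). At order $j\ge2$ the equation is
$$\mathcal L\Phi_j=f_j+\Omega_j\xi_1+V_j\xi_2+M_j\xi_3+K_j\xi_4,$$
where $f_j\in\mathcal C$ is known from lower orders. Lemma 2 solves it.

The tails $p_j$ of the $\Phi_j$ form a series that also satisfies Eq. (4.1). By induction, $\deg p_j\le j-2$. In particular $p_2$ is a constant $A(\mu)$, the amplitude of the wake. At the next order,
$$(c-2)\,p_3'=\big(i(c-2C)+2K_2\big)A. \tag{4.2}$$

### B. The balance of mass and energy

The laws (2.3) hold for the series $\Phi$, with $\partial_t$ replaced by $-V\partial_z+M\partial_\mu+K\partial_\kappa$. The tails of $\ln(1+|\Phi|^2)$ and $J$ begin with $|A|^2\kappa^4$ and $2|A|^2\kappa^4$. By Eq. (4.2), the tail of $h$ begins with $2\frac{c-2C}{c-2}|A|^2\kappa^5$, and that of $G$ with twice this.

We integrate the mass law over $z$ through order four, and the energy law through order five. The operator $M\partial_\mu+K\partial_\kappa$ raises the order, so it meets only localized coefficients. Using Eqs. (2.5) and (3.5), we get
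$$(2+O(\kappa))M+O(1)K=-(c-2)|A|^2\kappa^4+O(\kappa^5),$$
$$(4C\kappa+O(\kappa^2))M+(4S+O(\kappa))K=-2(c-2C)|A|^2\kappa^5+O(\kappa^6).$$
With $\Gamma=(S-\mu)|A|^2/\mu$, the solution is
$$M=-\Gamma\kappa^4+O(\kappa^5),\qquad K=\frac{C-1}{S-\mu}\,\Gamma\kappa^5+O(\kappa^6). \tag{4.3}$$
Thus $(\sinh\mu-\mu)\kappa$ is an adiabatic invariant.

### C. The amplitude of the wake

We now prove Eq. (2.6). Write
$$\Phi=(Q+\kappa U)e^{i\kappa z}+\kappa^2(v+iw)+O(\kappa^3),$$
so that $v+iw\in\mathcal C$ has tail $A$. For any real function $E$,
$$e^{-i\kappa z}F(Ee^{i\kappa z})=-(1+E^2)\Big[E_+e^{i\kappa}-E_-e^{-i\kappa}-2E\sum_jg_j\sin (j\kappa)\big(E_{+j}^2e^{ij\kappa}-E_{-j}^2e^{-ij\kappa}\big)\Big].$$
For the even function $E=Q+\kappa U$, the real part of this expression is odd. So order two of Eq. (4.1) reads
$$L_1v+\mathcal Bw=\text{an odd localized function},\qquad L_2w=\Omega_2Q-\mathcal R, \tag{4.4}$$
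where
$$\mathcal R=2CU-(1+Q^2)(U_++U_-)-2Q(Q_++Q_-)U+2(1+Q^2)Q\sum_jj^2g_j(Q_{+j}^2+Q_{-j}^2).$$

We use two test functions,
$$Y=1-\frac{Q^2}{C-1},\qquad \tilde Y=2(C-1)z-2S\tanh\mu z .$$
Substitution, using Eq. (2.4) and $S\,\Delta\tanh\mu z=2CQ^2/(1+Q^2)$, gives
$$L_1Y=0,\qquad L_2\tilde Y=2(C-1)(c-2),$$
$$2CY-(1+Q^2)(Y_++Y_-)-2Q(Q_++Q_-)Y=2(C-1).$$

The first identity gives $\int YL_2w/(1+Q^2)=-(c-2)\,\mathrm{Im}A$, which is the boundary term at $-\infty$. By Eq. (3.2) and $L_2(zQ)=(c-2C)Q$, it also gives $\int YQ/(1+Q^2)=0$. Hence Eq. (4.4) and the third identity yield
$$(c-2)\,\mathrm{Im}A=\int\frac{Y\mathcal R}{1+Q^2}=2(C-1)\int\frac U{1+Q^2}+4\sum_jj^2g_j\int YQQ_{+j}^2 .$$
To eliminate $U$, we integrate Eq. (3.3) against $\tilde Y$ and use the second identity with Eq. (3.2). The result is
$$(c-2)\,\mathrm{Im}A=4\sum_jg_j\int\Big(j^2Y+\frac{j\tilde Y}{c-2}\Big)QQ_{+j}^2\,dz=\frac{4\pi S^3}\mu\sum_jg_jb_j . \tag{4.5}$$
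The integrals are evaluated in the Appendix. As a check, for $l=1$ one has $\mathcal R=-4g_1Q^3$. This gives $(c-2)\,\mathrm{Im}A=-4g_1\int YQ=2\pi g_1S(C-1)/\mu$ directly.

For the real part, note that $\Omega_2Q-\mathcal R$ is even, so $L_2$ annihilates the even part of $w$. That part tends to $\frac12\mathrm{Im}A$ at both ends, and $L_21=0$. By the kernel statement of Lemma 2 for zero couplings, it equals $\frac12\mathrm{Im}A$ plus a multiple of $Q$. Equations (3.7), (4.4) and (2.5) now give
$$(c-2)\,\mathrm{Re}A=\int\mathcal Bw=\tfrac12\mathrm{Im}A\int\mathcal B1=-\frac{4S^2}\mu\,\mathrm{Im}A\sum_jg_j\Big(1-\frac{j\mu}{S_j}\Big).$$
This proves Eq. (2.6).

### D. The truncated profile

Fix $N\ge5$ and a smooth cutoff $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. From now on $\Omega,V,M,K$ are truncated at order $N$, and
$$\Phi=Q+\kappa\xi_4+\chi(\kappa z)\sum_{j=2}^N\kappa^j\Phi_j .$$
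Let $R$ be the right side of Eq. (4.1) minus the left side. As elements of $\ell^2_a$, both $\Phi$ and $R$ are smooth in $\kappa$, and the cutoff does not change their Taylor coefficients at $\kappa=0$. Taylor's theorem and $\deg p_j\le j-2$ give
$$\|R\|_a\lesssim|\kappa|^{N+1},\quad|\Phi|\lesssim\min(1,e^{-2az}),\quad|\Phi-Q-\kappa\xi_4|\lesssim\kappa^2,\quad\|\Phi-Q\|_2\lesssim|\kappa|. \tag{4.6}$$

## V. A study of arbitrary small perturbations

### A. The modulation equations

Let $\eta_1$ be the Taylor polynomial in $\kappa$ of $\nabla\mathcal N(\Phi)$ of degree one, and $\eta_2$ that of $\nabla H(\Phi)$ of degree two. Both are localized. For $\eta_2$ this holds because $\Delta$ annihilates the constant tail $A$. Put $\eta_j=i\xi_j/(1+Q^2)$ for $j=3,4$, and
$$(\Xi_1,\Xi_2,\Xi_3,\Xi_4)=(i\Phi,\ -\partial_z\Phi,\ \partial_\mu\Phi,\ \partial_\kappa\Phi).$$
At $\kappa=0$ we have $\Xi_j=\xi_j$, and $\langle\eta_j,\cdot\rangle$ is a nonzero multiple of $\omega(\xi_j,\cdot)$. So the matrix $\langle\eta_j,\Xi_k\rangle$ is invertible for small $\kappa$.

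By the implicit function theorem, a solution near a wave has a locally unique decomposition
$$u=e^{i\theta}\big(\Phi(\cdot-x;\mu,\kappa)+r\big),\qquad\langle\eta_j,r\rangle=0\quad(j=1,\dots,4),$$
with $C^1$ parameters. It continues as long as
$$\mu\in\mathrm{int}\,I,\qquad|\kappa|+\|r\|_\infty<\delta, \tag{5.1}$$
where $\delta$ is small and depends only on $I$, $N$ and the couplings. Put $\rho=\|r\|_{\rm loc}$ and $m=(\dot\theta-\Omega,\ \dot x-V,\ \dot\mu-M,\ \dot\kappa-K)$. Then
$$\dot r+i\dot\theta r+\sum_km_k\Xi_k=F(\Phi+r)-F(\Phi)+R. \tag{5.2}$$

The choice of $\eta_1,\eta_2$ produces two cancellations. Let
$$\mathcal D=i\Omega-V\partial_z+M\partial_\mu+K\partial_\kappa+DF(\Phi)^{\mathsf T}.$$
Then for $j=1,2$,
$$\mathcal D\eta_j=O(\kappa^{j+1}e^{-2a|z|}),\qquad\langle\eta_j,\Xi_1\rangle,\ \langle\eta_j,\Xi_2\rangle=O(\kappa^{j+1}). \tag{5.3}$$

To prove the first, differentiate $\langle\nabla H,F\rangle=0$. This gives the finite-range identity $D^2H\,F+DF^{\mathsf T}\nabla H=0$, and the same holds for $\mathcal N$. With Eq. (4.1) and phase invariance, these identities say that $\mathcal D\nabla H(\Phi)$ and $\mathcal D\nabla\mathcal N(\Phi)$ vanish through order $N$. So the localized function $\mathcal D\eta_j$ vanishes through order $j$.

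For the second, pair $\nabla\mathcal N(u)$ or $\nabla H(u)$ with $iu$ or $F(u)$. At each site the product is either $0$ or $J_--J$. At $u=\Phi$ the flux $J$ is localized through order three, so the sums vanish through order $j$. Finally, $V\Xi_2=F(\Phi)-\Omega\Xi_1+O(\kappa^4)$ in $\ell^2_a$. This proves Eq. (5.3).

Differentiating $\langle\eta_j,r\rangle=0$ gives
$$\sum_k\langle\eta_j,\Xi_k\rangle m_k=\langle\mathcal D\eta_j,r\rangle+O\big(|m|\rho+\rho^2+|\kappa|^{N+1}\big).$$
First, this yields
$$|m|\lesssim\rho+|\kappa|^{N+1}. \tag{5.4}$$
The rows $j=1,2$, with Eqs. (3.5) and (5.3), then give
$$|m_3|\lesssim\kappa^2\rho+\rho^2+|\kappa|^{N+1},\qquad|m_4|\lesssim|\kappa|^3\rho+\rho^2+|\kappa|^{N+1}. \tag{5.5}$$

### B. The remainder

**Lemma 3.** *Let $y$ solve Eq. (2.2) with $\|y(0)\|_2\le\delta$, and put $s=r-e^{-i\theta}y$. Suppose that $d=\|y(0)\|_2+\|s(0)\|_a$ is finite. If $\delta$ is small enough, then as long as Eq. (5.1) holds,*
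$$\rho(t)\lesssim d+\sup_{[0,t]}|\kappa|^{N+1},\qquad\int_0^t\rho^2\lesssim d^2+\int_0^t|\kappa|^{2N+2}.$$

*Proof.* Conservation of mass gives $\|y(t)\|_2\lesssim\|y(0)\|_2$. Let $\psi'=e^{-2a|z|}$ and $\psi(-\infty)=0$. Then $\psi$ is bounded and $\Delta\psi\le a^{-1}\sinh(2a)\,\psi'$. By Eq. (2.3) and $\dot x=c+O(\delta)$,
$$\frac d{dt}\sum_n\psi(z)\ln(1+|y_n|^2)\le-\Big(c-\frac{\sinh2a}a-O(\delta)\Big)\|y\|_{\rm loc}^2 .$$
The bracket is positive because $2a<\mu$. Hence $\int_0^t\|y\|_{\rm loc}^2\lesssim d^2$.

With $\tilde y=e^{-i\theta}y$, Eq. (5.2) becomes
$$\dot s+i\dot\theta s+\sum_km_k\Xi_k=\big[F(\Phi+\tilde y+s)-F(\Phi+\tilde y)\big]+\big[F(\Phi+\tilde y)-F(\Phi)-F(\tilde y)\big]+R .$$
In $\ell^2_a$ the first bracket is $\mathcal As+O(\delta\|s\|_a)$. Every monomial in the second contains factors from both $\Phi$ and $\tilde y$, so its norm is $O(\|y\|_{\rm loc})$ by Eq. (4.6). In particular $s$ remains in $\ell^2_a$. Since $P\Xi_k=O(\kappa)$ and $\rho\le\|y\|_{\rm loc}+\|s\|_a$, Eq. (5.4) gives
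$$\|P(\dot s-\mathcal As)\|_a\lesssim\delta\|s\|_a+\|y\|_{\rm loc}+|\kappa|^{N+1}.$$
The conditions $\langle\eta_j,s\rangle=-\langle\eta_j,\tilde y\rangle$ give $\|s\|_a\lesssim\|Ps\|_a+\|y\|_{\rm loc}$.

By Lemma 1, choose $t_0$ so that the linearized flow at least halves the norm on the range of $P$ in time $t_0$. Let $\Lambda(f;\mu,x)$ be the integral over $[0,t_0]$ of the squared weighted norm of the linearized solution starting from $Pf$. This quadratic form is comparable to $\|Pf\|_a^2$, and its derivatives in $\mu$ and $x$ are $O(\|f\|_a^2)$. Along the linearized flow, $\dot\Lambda\le-\frac34\|Pf\|_a^2$.

Now evaluate $\Lambda$ on $s$. Since $|\dot x-c|+|\dot\mu|\lesssim\delta$, the preceding bounds give, for small $\delta$,
$$\dot\Lambda\le-\tfrac12\|Ps\|_a^2+O\big(\|y\|_{\rm loc}^2+|\kappa|^{2N+2}\big).$$
Gronwall's inequality and integration give the two assertions. ∎

### C. The proof of Theorem 1

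Take $N=5$, and let $I$ be a compact neighborhood of $\mu_0$ on which $\Gamma>0$. Initially $|\mu-\mu_0|+|\kappa|+\|r\|_2\lesssim\varepsilon$. We use Lemma 3 with $s(0)=0$, so that $d\lesssim\varepsilon$. Let $[0,T)$ be the maximal interval on which Eq. (5.1) holds together with
$$|\mu-\mu_0|<\delta_0,\qquad|\kappa|<\varepsilon^{2/3}.$$
The small number $\delta_0$ is fixed below. Until then all constants are independent of it.

Put $D(t)=\int_0^t\kappa^4$. Lemma 3 gives $\int_0^t\rho^2\lesssim\varepsilon^2(1+D)$. Equations (4.3) and (5.5) give
$$\dot\mu=-\Gamma\kappa^4+O(|\kappa|^5+\kappa^2\rho+\rho^2)\le-\tfrac12\Gamma\kappa^4+O(\rho^2). \tag{5.6}$$
Integrating, we obtain
$$D\lesssim\delta_0+\varepsilon,\qquad\int_0^t\rho^2\lesssim\varepsilon^2,\qquad\mu\le\mu_0+O(\varepsilon). \tag{5.7}$$

The same equations give
$$\frac d{dt}\big[(S-\mu)\kappa\big]=O(\kappa^6+|\kappa|^3\rho+\rho^2).$$
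By Eq. (5.7) and the Cauchy–Schwarz inequality, $(S-\mu)\kappa$ changes by $O(\varepsilon^2+\sup\kappa^2)$. Hence $|\kappa|\lesssim\varepsilon$, and the change is $O(\varepsilon^2)$. Lemma 3 also gives $\rho\lesssim\varepsilon$.

At $t=0$, Eq. (3.5) and $\langle\eta_2,r\rangle=0$ give $H(u)=4S\kappa+O(\varepsilon^2)$. Therefore
$$(S-\mu)\kappa=\nu+O(\varepsilon^2)\qquad\text{on }[0,T).$$
Multiply the equality in Eq. (5.6) by $(S-\mu)^4/\Gamma$ and integrate. The error terms contribute $O(\varepsilon)$, and part (1) follows.

Next put $f=e^{-i\theta}u-Q=\Phi-Q+r$. For $|f|\le1$,
$$\ln(1+|Q+f|^2)=\ln(1+Q^2)+\frac{2Q\,\mathrm{Re}f}{1+Q^2}+\ln(1+|f|^2)+O(Q|f|^2).$$
Summing, and using $\langle\eta_1,r\rangle=0$, we find
$$\mathcal N(u)=2\mu+\gamma(\mu)\kappa+\mathcal N(f)+O(\varepsilon^2).$$
Since $|\dot\mu|+|\dot\kappa|\lesssim\kappa^4+\rho^2$, conservation of mass gives
$$\|f\|_2^2\lesssim\varepsilon^2+D,\qquad|\mu-\mu_0|\lesssim\varepsilon+D. \tag{5.8}$$

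Now fix $\delta_0$, and then $\varepsilon_0$, so small that Eqs. (5.7) and (5.8) force $|\kappa|+\|r\|_\infty<\delta/2$. A finite $T$ can then occur only because $\mu$ reaches $\mu_0-\delta_0$. At that time $u$ is locally within $O(\varepsilon)$ of a wave of different width, so its distance from $\mathcal O_{\mu_0}$ is bounded below. If $|\nu|/\varepsilon^2$ is large, Eq. (2.8) forces $T\asymp\nu^{-4}$. This is part (3).

For $t<T$, part (2) follows from Eq. (5.8) and $D\lesssim\min(1,\varepsilon^4t)$. The same bounds give $T\gtrsim\varepsilon^{-4}$. So for $t\ge T$, part (2) follows from the boundedness of $\|u(t)\|_2$.

If $T=\infty$, then $\dot\mu$ is integrable. The functions $\kappa^4$ and $\rho^2$ are integrable and Lipschitz, so they tend to zero. This is part (4). ∎

## VI. A study of complete decay

We now prove Theorem 2. The radiated mass is no longer small, so conservation of mass does not control $\|r\|_\infty$. We therefore construct the whole wake. Take $N=20$, and let $I$ be a compact neighborhood of $[\mu_1,\mu_0]$ on which $\Gamma>0$.

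### A. The wake

Let $(\theta_*,x_*,\mu_*,\kappa_*)$ solve $(\dot\theta,\dot x,\dot\mu,\dot\kappa)=(\Omega,V,M,K)$ with initial value $(0,0,\mu_0,\varepsilon)$. Put $\tau=\varepsilon^4t$. By Eq. (4.3), the variables
$$\vartheta=\varepsilon^3\theta_*,\qquad X_*=\varepsilon^4x_*,\qquad\mu_*,\qquad\kappa_*/\varepsilon$$
satisfy differential equations in $\tau$ that are smooth at $\varepsilon=0$. In that limit $\mu_*$ is the function in Theorem 2, and it reaches $\mu_1$ at some $\tau_1$. Hence, for small $\tau_0>0$, all four variables are smooth in $(\tau,\varepsilon)$ for $-2\tau_0\le\tau\le\tau_1+2\tau_0$ and small $\varepsilon$.

Let $p(z,\tau)=\sum_{j=2}^N\kappa_*^jp_j(z;\mu_*)$. With $X=\varepsilon^4n$, we seek the wake in the form
$$Z_n(t)=\varepsilon^2B(X,\tau)\exp\big[i\varphi(X,\tau)/\varepsilon^3\big],$$
where $B$ and the real phase $\varphi$ are power series in $\varepsilon$. The nonlinear part of $F(Z)$ is of order $\varepsilon^7$, since $F$ vanishes on constant sequences. So Eq. (2.2) holds to all orders if
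$$\varphi_\tau+2\varepsilon^{-1}\sin(\varepsilon\varphi_X)=0,\qquad B_\tau+2B_X=\varepsilon\,\mathcal G .$$
Here $\mathcal G$ collects the remaining terms. Each of its Taylor coefficients in $\varepsilon$ is a differential polynomial in $\varphi,B,\bar B$ that vanishes when $B\equiv0$.

On the curve $X=X_*(\tau,\varepsilon)$ we impose
$$\varphi=\vartheta,\qquad\varepsilon^2B=\zeta(\tau)\,p(0,\tau).$$
The smooth function $\zeta$ has values in $[0,1]$, vanishes for $\tau\le-\tau_0$, and equals $1$ for $\tau\ge-\tau_0/2$.

At each order we must invert $\partial_\tau+2\partial_X$ with data on the curve $X=X_*(\tau,0)$. This curve has speed $c>2$, so it crosses each line $X-2\tau=\text{const}$ at most once, and transversally. All coefficients therefore exist and are smooth on the strip swept by these lines. Those of $B$ vanish on the lines issuing from $\tau\le-\tau_0$.

We truncate both series at order $N$ and extend $Z$ by zero to the left. For $0\le\tau\le\tau_1$ and $n\le x_*$, the wave $Z$ is $O(\varepsilon^2)$, occupies $O(\varepsilon^{-4})$ sites, and solves Eq. (2.2) with pointwise error $O(\varepsilon^N)$. The leading coefficient of $B$ is constant on the lines. Thus the $\ell^2$ norm of $Z(0)$ on $n\le0$ is $O(\sqrt{\tau_0})+o(1)$ as $\varepsilon\to0$.

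### B. The matching

Let $q(z,\tau)$ be the value of $e^{-i\theta_*}Z$ at $n=x_*+z$. Both $q$ and $p$ are $\varepsilon^2$ times smooth functions of $(\tau,\varepsilon,\varepsilon z)$. Expanded in $\varepsilon$ at fixed $z$, they have polynomial coefficients. For $0\le\tau\le\tau_1$ and through order $N-1$, they agree at $z=0$, and both satisfy
$$\varepsilon^4\partial_\tau q+i\Omega q-V\partial_zq=F(q).$$
The first nonzero coefficient of $q-p$ in this range would be a polynomial annihilated by $c\partial_z-\Delta$. Since $c\ne2$, it would be constant, and it vanishes at $z=0$. So there is no such coefficient. By Taylor's theorem, $q-p$ and its first derivatives in $z,\tau$ are $O(\varepsilon^{N/2})$ for $|z|\le3\varepsilon^{-1/2}$.

Let $\Phi_*=\Phi(z;\mu_*,\kappa_*)$. Define $\tilde u=e^{i\theta_*}\Phi_*$ for $z\ge0$, and
$$\tilde u=\chi(\sqrt\varepsilon z)\,e^{i\theta_*}\Phi_*+\big(1-\chi(\sqrt\varepsilon z)\big)Z\qquad\text{for }z\le0 .$$
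In the transition region, $\Phi_*-p$ is exponentially small. For $-3\varepsilon^{-1/2}\le z\le0$, the residual $R$ is a finite sum of terms $O(\varepsilon^j(1+|z|)^j)$ with $j>N$. For $z\ge0$ it is bounded by Eq. (4.6). Collecting these errors, we get
$$\|\partial_t\tilde u-F(\tilde u)\|_2\lesssim\varepsilon^9,\qquad\|\tilde u-e^{i\theta_*}\Phi_*\|_\infty\lesssim\varepsilon^2,\qquad|\tilde u|\lesssim e^{-a|z|}+\varepsilon^2 . \tag{6.1}$$

### C. The exact solution

Let $u$ solve Eq. (2.2) with $u(0)=\tilde u(0)$. Choosing first $\tau_0$ and then $\varepsilon$ small gives $\|u(0)-Q_{\mu_0}\|_2<\delta_1$. The difference $u(0)-\Phi_*$ is $O(\varepsilon^2)$ and is supported in $z\le-\varepsilon^{-1/2}$. So $\|r(0)\|_a$ is exponentially small, as are the initial differences between the true and the starred parameters.

Consider the maximal subinterval of $[0,\tau_1\varepsilon^{-4}]$, starting at $0$, on which Eq. (5.1) holds together with
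$$|\kappa-\kappa_*|<\varepsilon,\qquad\|u-\tilde u\|_2<\varepsilon^2 .$$
Lemma 3 with $y=0$, and Eq. (5.4), give $\rho+|m|\lesssim\varepsilon^{N+1}$. Gronwall's inequality in $\tau$ then yields
$$|\mu-\mu_*|+\varepsilon^{-1}|\kappa-\kappa_*|\lesssim\varepsilon^{N-4},\qquad|x-x_*|+|\theta-\theta_*|\lesssim\varepsilon^{N-8}.$$
Hence $\|u-\tilde u\|_{\rm loc}\lesssim\varepsilon^{12}$.

The linear part $-\Delta$ of $F$ is skew-symmetric on $\ell^2$, and the other terms have degree at least three. By Eq. (6.1),
$$\frac d{dt}\|u-\tilde u\|_2\lesssim\varepsilon^4\|u-\tilde u\|_2+\|u-\tilde u\|_{\rm loc}+\varepsilon^9 .$$
Therefore $\|u-\tilde u\|_2\lesssim\varepsilon^5$ and $\|r\|_\infty\lesssim\varepsilon^2$. Every condition defining the subinterval is strictly improved, so it is all of $[0,\tau_1\varepsilon^{-4}]$. Finally, $\|\Phi_*-Q_{\mu(t)}\|_\infty\lesssim\varepsilon$ for the function $\mu(t)$ of Theorem 2. This proves the theorem. ∎

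## VII. Summary

The exact N-AL waves with $k=\pm\pi/2$ are long-lived but unstable, for every amplitude and every nonzero choice of odd-range couplings. A wave detuned by $\kappa$ leaves a wake of amplitude $|A|\kappa^2$. It broadens according to $\dot\mu\simeq-\Gamma(\mu)\kappa^4$, while $(\sinh\mu-\mu)\kappa$ stays nearly constant. The loss of mass therefore increases the detuning, and the wave cannot settle on another member of the exact family. The effect is quadratic in weak couplings, which explains its absence from the first-order theory of Ref. [2].

Where $\Gamma>0$, the decay law is proved for all small $\ell^2$ perturbations until a fixed amount of mass has been radiated. For the data of Section VI it is proved on any compact interval of widths where $\Gamma>0$. With nearest-neighbor coupling, such a wave disperses to arbitrarily small amplitude without being trapped. We have not proved complete decay for every escaping solution. The waves of Ref. [2] with other values of $k$ are also not treated here.

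## Appendix: The integrals in Eq. (4.5)

Let $s>0$ and $\phi(y)=\mathrm{sech}\,y\ \mathrm{sech}^2(y+s)$, so that $\phi(y+i\pi)=-\phi(y)$. In the strip $0<\mathrm{Im}\,y<\pi$, the function $\phi$ has residues $i/\sinh^2s$ at $i\pi/2$ and $-i\cosh s/\sinh^2s$ at $i\pi/2-s$. The function $(y-i\pi/2)\phi$ has the single residue $i(s\cosh s-\sinh s)/\sinh^2s$. Integration around the strip gives
$$I_0(s):=\int\phi\,dy=\frac\pi{1+\cosh s},\qquad\int y\,\phi\,dy=\pi\,\frac{\sinh s-s\cosh s}{\sinh^2s}.$$
Integration by parts, with $\mathrm{sech}''=\mathrm{sech}-2\,\mathrm{sech}^3$, gives
$$\int\phi\tanh y\,dy=I_0'=-\frac{\pi\sinh s}{(1+\cosh s)^2},\qquad\int\phi\,\mathrm{sech}^2y\,dy=\frac{I_0-I_0''}2=\frac{3\pi}{2(1+\cosh s)^2}.$$
Putting $y=\mu z$ and $s=j\mu$, we obtain
$$\int YQQ_{+j}^2\,dz=\frac{\pi S^3}\mu\,\frac{2C_j-3C-1}{2(1+C_j)^2},$$
$$\int\tilde YQQ_{+j}^2\,dz=\frac{2\pi S^3}{\mu^2}\Big[\frac{(C-1)(S_j-j\mu C_j)}{S_j^2}+\frac{\mu SS_j}{(1+C_j)^2}\Big].$$
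Since $c-2=2(S-\mu)/\mu$, Eq. (4.5) follows.

## References

[1] M. J. Ablowitz and J. F. Ladik, J. Math. Phys. **17**, 1011 (1976).

[2] K. Kundu, *A study of a new class of discrete nonlinear Schrödinger equations*, arXiv:nlin/0205002 (2002).

[3] J. Yang, B. A. Malomed and D. J. Kaup, Phys. Rev. Lett. **83**, 1958 (1999).

[4] J. Yang and T. R. Akylas, Stud. Appl. Math. **111**, 359 (2003).

[5] J. Yang, Phys. Rev. Lett. **91**, 143903 (2003).

[6] B. A. Malomed, J. Fujioka, A. Espinosa-Cerón, R. F. Rodríguez and S. González, *Moving embedded lattice solitons*, arXiv:nlin/0511021.

[7] D. E. Pelinovsky, T. R. O. Melvin and A. R. Champneys, Physica D **236**, 22 (2007).

[8] O. F. Oxtoby and I. V. Barashenkov, Phys. Rev. E **76**, 036603 (2007).

[9] D. Hennig, N. I. Karachalios and J. Cuevas-Maraver, *The closeness of the Ablowitz–Ladik lattice to the discrete nonlinear Schrödinger equation*, arXiv:2102.05332.

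[10] J. Bernier and E. Faou, SIAM J. Math. Anal. **51**, 1607 (2019).

[11] J. D. Wright, *A simple model of radiating solitary waves*, arXiv:2202.06339.

[12] R. L. Pego and M. I. Weinstein, Commun. Math. Phys. **164**, 305 (1994).

[13] G. Friesecke and R. L. Pego, Nonlinearity **15**, 1343 (2002).

[14] T. Mizumachi and R. L. Pego, Nonlinearity **21**, 2099 (2008).

[15] T. Mizumachi, Commun. Math. Phys. **288**, 125 (2009).

[16] A. Soffer and M. I. Weinstein, Invent. Math. **136**, 9 (1999).

[17] Y. Martel, F. Merle and P. Raphaël, Acta Math. **212**, 59 (2014).

[18] A. Böttcher and B. Silbermann, *Introduction to Large Truncated Toeplitz Matrices* (Springer, New York, 1999), Chap. 1.
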